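\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\dSet}{\mathbf{dSet}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator*{\colim}{colim}
\numberwithin{equation}{section}

\begin{document}
\title{Minimal fibrations in model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that fibrations with cofibrant domain have minimal models in any model category whose weak equivalences between cofibrant objects are closed under filtered colimits. For a combinatorial model category, this condition is equivalent to the existence of minimal models in all its diagram categories. No Reedy structure is involved, so the result applies to simplicial presheaves and sheaves on any site. For dendroidal sets, we determine exactly when the retraction onto the minimal model can be made a trivial fibration, and we show that Quillen's factorization theorem fails for a model of the little discs operad.
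\end{abstract}

\maketitle

\section{Introduction}
Every Kan fibration can be deformed onto a minimal one \cite{BGM}, and Quillen showed that the retraction is then a trivial fibration \cite{Qui}. There is a similar theory for $\infty$-categories \cite[\S 2.3.3]{HTT}, and Cisinski proved both statements for presheaves on a strict Eilenberg--Zilber category, in any model structure whose cofibrations are the monomorphisms \cite{Cis14}.

Moerdijk and Nuiten took up the case where the indexing category has automorphisms. Their main result \cite[Theorem 1.1]{MN} has two parts. An operadic fibration $Y\to X$ of dendroidal sets with $Y$ normal has a minimal fibration as a fiberwise strong deformation retract; and if $X$ is also normal, the retraction is a trivial fibration. They extend the first part to generalised Eilenberg--Zilber categories. Later, Broto, Flores and Giraldo constructed minimal fibrations for free simplicial diagrams over artinian EI-categories \cite{BFG}. All these constructions select cells by induction over skeleta. In abstract model categories, the existence of minimal objects has been treated as an axiom, to be verified case by case \cite{CGL}.

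The purpose of this paper is to identify the hypothesis on which each of the two parts depends. As in \cite{MN}, call a fibration $q\colon M\to X$ in a model category $\cM$ \emph{minimal} if every weak equivalence $M\to M$ over $X$ is invertible. A \emph{minimal model} of a fibration $p\colon Y\to X$ is a minimal fibration $q$ together with weak equivalences
$$M\xrightarrow{\ i\ } Y\xrightarrow{\ r\ } M$$
over $X$ such that $ri=\id$. Consider the following condition on $\cM$:
\begin{itemize}
\item[(F)] a filtered colimit of weak equivalences between cofibrant objects is a weak equivalence between cofibrant objects.
\end{itemize}
The colimit is taken in the category of arrows; in particular, (F) requires filtered colimits of cofibrant objects to be cofibrant. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\cM$ be a model category.
\begin{itemize}
\item[(a)] If $\cM$ satisfies \textup{(F)}, then every fibration with cofibrant domain has a minimal model, unique up to isomorphism. It is a fiberwise deformation retract, and a strong one whenever $i$ is a cofibration.
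\item[(b)] Suppose that $\cM$ is combinatorial. Then \textup{(F)} holds if and only if, for every small category $I$, every fibration with cofibrant domain in the injective model structure on $\cM^I$ has a minimal model. It is enough to consider ordinals $I$.
\end{itemize}
\end{theorem}

The proof is given in Section \ref{sec:existence}. Part (a) contains the first part of the theorem of Moerdijk and Nuiten. It also applies where the indexing category has no degree function: to simplicial presheaves on an arbitrary category with any localization of the injective model structure, to simplicial sheaves, and to presheaves on any test category. In all these cases $i$ is automatically a cofibration.

The idea comes from module theory. Enochs showed that a precovering class which is closed under filtered colimits is covering \cite[Theorem 3.1]{Eno}, and his theorem has been extended to locally presentable categories (see \cite{Ros} and \cite[\S 2]{PR}). We prove a version of it for abstract monoids, and apply this to the monoid of self-equivalences of a fibration. The converse of Enochs' theorem was a conjecture, to which Zhang has recently given a counterexample under $V=L$ \cite{Zha}. Likewise, the diagram categories cannot be omitted from part (b); see Example \ref{ex:converse}.

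The second part of the theorem of Moerdijk and Nuiten says nothing about $\infty$-operads themselves, because the terminal dendroidal set is not normal. To describe what happens over an arbitrary base, let $p\colon Y\to X$ be an operadic fibration and let $y\in Y(T)$. Write $[y]$ for the set of elements which are fiberwise homotopic to $y$ relative to the boundary, and put
$$G(y)=\{\phi\in\Aut(T) : \phi^*y\in[y]\}.$$
We call $p$ \emph{$\Sigma$-free} if $G(y)$ is trivial for every corolla $y$ of $Y$.

\begin{theorem}\label{thm:dendroidal}
Let $p\colon Y\to X$ be an operadic fibration with normal domain, and let $q\colon M\to X$ be a minimal model of $p$, with retraction $r$.
\begin{itemize}
\item[(a)] The map $r$ is fiberwise homotopic to a trivial fibration, relative to $M$ and the colours of $Y$, if and only if $|[y]|\geq |G(ry)|$ for every corolla $y$ of $Y$.
\item[(b)] The following are equivalent:
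\begin{itemize}
\item[(i)] $p$ is $\Sigma$-free;
\item[(ii)] every base change of $q$ is minimal;
\item[(iii)] every weak equivalence over $X$ from a fibration to $M$ is a trivial fibration;
\item[(iv)] every fibration with normal domain which is weakly equivalent to $q$ over $X$ admits a trivial fibration to $M$ over $X$.
\end{itemize}
\end{itemize}
\end{theorem}

Over a normal base every fibration is $\Sigma$-free, which recovers the result of \cite{MN}. This property characterizes the normal bases (Corollary \ref{cor:base}). On the other hand, $r$ is a trivial fibration over any base as soon as $Y$ has a single colour (Corollary \ref{cor:colours}).

One might hope for a statement with no normality assumption at all. There is one, but it cannot take either of the two classical forms. Here an $\infty$-operad is called minimal if its map to the point is minimal.

\begin{proposition}\label{prop:nonnormal}
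\begin{itemize}
\item[(a)] Every map of dendroidal sets factors as an operadic weak equivalence followed by a minimal operadic fibration.
\item[(b)] There is an $\infty$-operad none of whose retracts is minimal.
\item[(c)] There is a normal $\infty$-operad, equivalent to the little $2$-discs operad, which admits no trivial fibration onto a minimal $\infty$-operad, normal or not.
\end{itemize}
\end{proposition}

We prove Theorem \ref{thm:dendroidal} and Proposition \ref{prop:nonnormal} in Section \ref{sec:dendroidal}. Section \ref{sec:applications} contains the applications to simplicial presheaves and sheaves, including a version of Quillen's theorem for sheaves on a topological space. The Appendix treats Eilenberg--Zilber categories and two examples which delimit Theorem \ref{thm:main}.

\section{Preliminaries on model categories}
Model categories are locally small and have all small limits and colimits. We give categories of objects over $X$, or under $A$ and over $X$, their usual model structures. Recall that a morphism in the homotopy category from a cofibrant object to a fibrant one is represented by an actual map, and that this map is a weak equivalence if the morphism is invertible.

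\begin{lemma}\label{lem:split}
Let $M\to X$ be a minimal fibration with cofibrant domain, and let $f\colon M\to N$ be a weak equivalence over $X$ with $N$ cofibrant. Then $f$ has a left inverse over $X$. If $N\to X$ is also a minimal fibration, then $f$ is an isomorphism.
\end{lemma}
\begin{proof}
The inverse of $f$ in the homotopy category of $\cM/X$ is represented by a weak equivalence $g\colon N\to M$. By minimality $gf$ is invertible, and in the second case so is $fg$.
\end{proof}

A \emph{chain} is a diagram indexed by a nonzero ordinal $\lambda$; we impose no continuity at limit ordinals. The colimit of a chain $A$ is denoted by $A_\infty$. Chains carry a model structure with objectwise weak equivalences and fibrations, for which the colimit is a left Quillen functor \cite[\S 5.1]{Hov}. If $Q$ is cofibrant in this structure, which we call \emph{projective}, then each $Q_\alpha$ is cofibrant and each $Q_\alpha\to Q_\infty$ is a cofibration.

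\begin{lemma}\label{lem:F}
The following conditions on a model category are equivalent:
\begin{enumerate}
\item condition \textup{(F)};
\item colimits of chains of cofibrant objects are cofibrant, and the colimit of an objectwise trivial fibration between two such chains is a weak equivalence;
\item if $A$ is a chain of cofibrant objects whose transition maps are weak equivalences, then $A_\infty$ is cofibrant and $A_0\to A_\infty$ is a weak equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (1) implies (2). Assume (2), let $A$ be as in (3), and choose an objectwise trivial fibration $Q\to A$ with $Q$ projectively cofibrant. The map from the constant chain $Q_0$ to $Q$ is a weak equivalence between projectively cofibrant chains, so $Q_0\to Q_\infty$ is a weak equivalence. So is $Q_\infty\to A_\infty$, and (3) follows.

Now assume (3). Let $A$ be any chain of cofibrant objects, and let $Q\to A$ be a weak equivalence with $Q$ projectively cofibrant. Define a new chain by
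$$P_\alpha=A_\alpha\amalg_{Q_\alpha}Q_\infty .$$
Each $P_\alpha$ is cofibrant. The map $Q_\infty\to P_\alpha$ is the pushout along a cofibration of a weak equivalence between cofibrant objects, hence is a weak equivalence \cite[Proposition 13.1.2]{Hir}. Thus (3) applies to $P$. Since $P_\infty=A_\infty$, we find that $A_\infty$ is cofibrant and that $Q_\infty\to A_\infty$ is a weak equivalence.

Given a weak equivalence $A\to B$ between chains of cofibrant objects, apply this to $Q\to A$ and to the composite $Q\to B$. It follows that $A_\infty\to B_\infty$ is a weak equivalence. This proves (F) for chains, and a full subcategory closed under colimits of chains is closed under filtered colimits \cite[Corollary 1.7]{AR}.
\end{proof}

\begin{corollary}\label{cor:inherit}
Condition \textup{(F)} passes to slice categories, to injective model structures on diagrams, and to left Bousfield localizations. It holds if the cofibrant objects are closed under filtered colimits and the cofibrations are generated by maps between finitely presentable objects.
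\end{corollary}
\begin{proof}
The first two cases are immediate, and the others follow from condition (2). Indeed, a localization has the same cofibrant objects and trivial fibrations. In the last case, the trivial fibrations are closed under filtered colimits.
\end{proof}

\section{Existence of minimal fibrations}\label{sec:existence}
A retract of an object is the same thing as an idempotent endomorphism. We will find the minimal model as an idempotent in the monoid of self-equivalences, so we begin with a statement about monoids.

\subsection{Idempotents}
Regard a monoid $E$ as a category with one object. A chain in $E$ is then a family $(f_{\beta\alpha})_{\alpha\leq\beta<\lambda}$ with $f_{\alpha\alpha}=1$ and $f_{\gamma\beta}f_{\beta\alpha}=f_{\gamma\alpha}$. A cocone on it is a family $(c_\alpha)$ with $c_\beta f_{\beta\alpha}=c_\alpha$. The following is our version of Enochs' argument.

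\begin{lemma}\label{lem:monoid}
If every chain in a monoid $E$ has a cocone, then there is an idempotent $e\in E$ such that $eEe$ is a group.
\end{lemma}
\begin{proof}
We can build chains of any length by recursion, choosing the elements $f_{\alpha+1,\alpha}$ freely and using a cocone at each limit ordinal. For $f\in E$, put
$$K(f)=\{(a,b)\in E\times E : fa=fb\},$$
and note that $K(f)\subseteq K(gf)$ for all $g$. There is an $f$ such that
\begin{equation}\label{eq:kernel}
K(gf)=K(f)\qquad\text{for all } g\in E.
\end{equation}
Otherwise we could build arbitrarily long chains in which the subsets $K(f_{\alpha 0})$ of $E\times E$ increase strictly. Fix such an $f$. We claim that
\begin{equation}\label{eq:regular}
\text{for every $g\in E$ there is a $u\in E$ with } fugf=f.
\end{equation}

Let $\kappa$ be an infinite cardinal larger than $|E|$, and build a chain indexed by $\kappa+1$ with $f_{\alpha+1,\alpha}=gf$ for all $\alpha<\kappa$. There are $\alpha<\beta<\kappa$ with $f_{\kappa\alpha}=f_{\kappa\beta}$, that is, with $(f_{\beta\alpha},1)\in K(f_{\kappa\beta})$. Since $f_{\kappa\beta}=f_{\kappa,\beta+1}\,gf$, equation \eqref{eq:kernel} gives $K(f_{\kappa\beta})=K(f)$. Hence $ff_{\beta\alpha}=f$. As $f_{\beta\alpha}=f_{\beta,\alpha+1}\,gf$, this proves \eqref{eq:regular}.

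Taking $g=1$, we obtain an element $v$ with $fvf=f$, so that $e=vf$ is idempotent. Let $h\in eEe$ and apply \eqref{eq:regular} to $g=hv$. This gives $f=fuhe=fuh$, and multiplying on the left by $v$ gives $e=euh=(eue)h$. So every element of the monoid $eEe$ has a left inverse, and $eEe$ is a group.
\end{proof}

\subsection{Minimal models}
\begin{proof}[Proof (of Theorem \ref{thm:main})]
(a) Let $p\colon Y\to X$ be a fibration with cofibrant domain, and let $E$ be the monoid of weak equivalences $Y\to Y$ over $X$. A chain in $E$ is a chain in $\cM/X$ all of whose objects are $Y$. By Lemma \ref{lem:F}, its colimit $Y_\infty$ is cofibrant and the coprojections $Y\to Y_\infty$ are weak equivalences. Since $Y$ is fibrant in $\cM/X$, there is a weak equivalence $Y_\infty\to Y$ over $X$. Composing it with the coprojections gives a cocone in $E$.

Let $e\in E$ be the idempotent provided by Lemma \ref{lem:monoid}, and split it in $\cM/X$ as $e=ir$, with $i\colon M\to Y$ and $ri=\id$. Then $M$ is cofibrant and $q=pi$ is a fibration. The maps $i$ and $r$ are retracts of $e$, so they are weak equivalences. The assignment $w\mapsto iwr$ is an isomorphism from the monoid of self-equivalences of $M$ over $X$ to the group $eEe$. Thus $q$ is minimal, and it is unique by Lemma \ref{lem:split}.

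In the homotopy category of $\cM/X$, the map $e$ is an invertible idempotent, hence the identity. Since $Y$ is fibrant and cofibrant there, $e$ is fiberwise homotopic to the identity. If $i$ is a cofibration, the same argument applies under $M$ and over $X$, and gives a homotopy relative to $M$.

(b) The injective model structures exist by \cite[Proposition A.2.8.2]{HTT}. If $\cM$ satisfies (F), then so does $\cM^I$, and (a) applies.

Conversely, suppose that minimal models exist in $\cM^\lambda$ for all ordinals $\lambda$. We verify condition (3) of Lemma \ref{lem:F}. Let $A\in\cM^\lambda$ be a chain of weak equivalences between cofibrant objects, and let $X$ be the constant chain with value $A_\infty$. Factor $A\to X$ as a trivial cofibration followed by a fibration, and take a minimal model of the latter. This produces a factorization
\begin{equation}\label{eq:chain}
A\xrightarrow{\ \sim\ } M\longrightarrow X
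\end{equation}
through a minimal fibration, in which $M$ is again a chain of weak equivalences between cofibrant objects.

For $\beta<\lambda$, let $M^\beta$ be the chain $\alpha\mapsto M_{\max(\alpha,\beta)}$. It is injectively cofibrant, and the transition maps of $M$ define a weak equivalence $M\to M^\beta$ over $X$. By Lemma \ref{lem:split}, $M$ is a retract of $M^\beta$. For $\alpha\leq\beta$, the map $M_\alpha\to M_\beta$ is therefore a retract of the identity of $M_\beta$, and so is invertible.

Hence $M_\infty\cong M_0$, and taking colimits in \eqref{eq:chain} factors the identity of $A_\infty$ through $M_0$. It follows that $A_\infty$ is cofibrant, and that $A_0\to A_\infty$ is a retract of the weak equivalence $A_0\to M_0$.
\end{proof}

\subsection{The retraction}
Quillen's theorem also has a proof without skeleta. The assumption on $\cM$ below holds whenever all monomorphisms are cofibrations, and it holds for dendroidal sets.

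\begin{proposition}\label{prop:quillen}
Suppose that a monomorphism in $\cM$ is a cofibration as soon as its codomain maps to a cofibrant object. Let $q\colon M\to X$ be a fibration with cofibrant domain, all of whose base changes are minimal. Then every weak equivalence $f\colon Y\to M$ over $X$ from a fibration $Y\to X$ is a trivial fibration.
\end{proposition}
\begin{proof}
Let $j\colon A\to B$ be a cofibration, and let $a\colon A\to Y$ and $b\colon B\to M$ satisfy $fa=bj$. Base change along $qb\colon B\to X$ gives a map $f'\colon Y'\to M'$ between fibrations over $B$, which is a weak equivalence by Brown's lemma. The maps $a$ and $b$ induce $a'\colon A\to Y'$ and a section $b'\colon B\to M'$. This section is a cofibration by our assumption.

In the model category of objects under $A$ and over $B$, the object $M'$ is therefore cofibrant, while $f'$ is a weak equivalence between fibrant objects. So there is a map $g\colon M'\to Y'$ in this category such that $f'g$ is a weak equivalence. By minimality, $f'g$ is an isomorphism. The map $\ell=g(f'g)^{-1}b'$ satisfies $f'\ell=b'$ and $\ell j=a'$, and its projection to $Y$ is the required lift.
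\end{proof}

\section{Dendroidal sets}\label{sec:dendroidal}
We use the operadic model structure \cite{CM11} and the notation of \cite{MN}. The cofibrations are the normal monomorphisms: those $A\to B$ for which $\Aut(T)$ acts freely on $B(T)\setminus A(T)$, for every tree $T$. They are closed under filtered colimits, and they are generated by the inclusions $\partial\Omega[T]\to\Omega[T]$, which are maps between finitely presentable objects. So (F) holds by Corollary \ref{cor:inherit}. A dendroidal set which maps to a normal one is normal, and a monomorphism into a normal one is a cofibration. In particular, the minimal models of Theorem \ref{thm:main} are fiberwise strong deformation retracts.

Homotopies are formed with the cylinder $J\otimes(-)$, and we use their extension property along monomorphisms between normal objects \cite[\S 2]{MN}. We write $y\sim y'$ for $y'\in[y]$, and $C_n$ for the corolla with $n$ leaves. We also need the following description of minimality.

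\begin{proposition}[{\cite[Corollary 3.7]{MN}}]\label{prop:skeletal}
An operadic fibration $M\to X$ with normal domain is minimal if and only if $m\sim m'$ in $M(T)$ implies that $m'=\phi^*m$ for some $\phi\in\Aut(T)$.
\end{proposition}

\subsection{Reduction to corollas}
Let $p\colon Y\to X$ be a fibration with normal domain. The group $G(y)$ is the stabilizer of the class $[y]$, and it acts freely on this class. If $p$ is minimal the action is also transitive, so that $|[y]|=|G(y)|$. Note that $G(y)$ fixes $py$, and that $G(y)\subseteq G(fy)$ for any map $f$ of fibrations over $X$.

\begin{lemma}\label{lem:corolla}
Every nontrivial automorphism of a tree $T$ restricts to a nontrivial automorphism of the corolla at some vertex. Consequently, $G(y)$ is trivial for $y\in Y(T)$ unless $T=C_n$ with $n\geq 2$.
\end{lemma}
\begin{proof}
Among the edges moved by $\phi$, take one closest to the root. The vertex below it is fixed, and $\phi$ permutes the inputs of this vertex nontrivially. Let $\delta\colon C_n\to T$ be the corresponding corolla; necessarily $n\geq2$. If $T$ has another vertex, then $\delta$ factors through $\partial\Omega[T]$. If moreover $\phi\in G(y)$, then $y$ and $\phi^*y$ have the same boundary. So $\delta^*y$ is fixed by a nontrivial permutation, contradicting normality.
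\end{proof}

\begin{lemma}\label{lem:classes}
Let $f\colon Y\to M$ be a weak equivalence between fibrations over $X$ with normal domains, where $M\to X$ is minimal. Then $f$ is a trivial fibration if and only if $f\colon[y]\to[fy]$ is surjective for all $y\in Y(C_n)$ and all $n\geq2$.
\end{lemma}
\begin{proof}
Consider a lifting problem given by $a\colon\partial\Omega[T]\to Y$ and $m\in M(T)$. In the model category of objects under $\partial\Omega[T]$ and over $X$, the object $\Omega[T]$ is cofibrant and $f$ is a weak equivalence between fibrant objects. Hence there is an element $y$ with $\partial y=a$ and $fy\sim m$, and its class $[y]$ is unique. The problem has a solution precisely when $m\in f([y])$.

Thus $f$ is a trivial fibration if and only if all the maps $[y]\to[fy]$ are surjective. By Lemma \ref{lem:corolla}, the class $[fy]$ is a singleton unless $T=C_n$ with $n\geq 2$.
\end{proof}

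\begin{corollary}\label{cor:colours}
Let $p\colon Y\to X$ be a fibration with normal domain in which no two distinct colours are fiberwise homotopic. Then the retraction onto any minimal model of $p$ is a trivial fibration.
\end{corollary}
\begin{proof}
The minimal model $M\subseteq Y$ contains every colour, hence the boundary of every corolla $y$. The strong deformation retraction then shows that $y\sim ry$. So $[y]$ contains the class of $ry$ in $M$, on which $r$ is the identity.
\end{proof}

The next lemma supplies fibrations for which the criterion fails. They have many colours, and as few corollas as possible.

\begin{lemma}\label{lem:thin}
Let $q\colon M\to X$ be a minimal fibration with normal domain which is not $\Sigma$-free. There is a fibration $Z\to X$ with normal domain, weakly equivalent to $q$ over $X$, which admits no trivial fibration to $M$ over $X$.
\end{lemma}
\begin{proof}
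Let $N(T)$ be the set of functions from the edges of $T$ to $\NN$. A map into the dendroidal set $N$ is just a function on colours, so $N\to *$ and $M\times N\to M$ are trivial fibrations. Let $A$ be the $0$-skeleton of the normal dendroidal set $M\times N$. The model category $A/\dSet$ satisfies (F), since its cofibrant objects are the monomorphisms from $A$ to a normal object. Let $Z\to X$ be a minimal model of $M\times N\to X$ in $A/\dSet$.

For each colour $c$ of $M$, the colours $(c,k)$ with $k\in\NN$ are fiberwise homotopic in $M\times N$. They lie in the retract $Z$, so they are homotopic there too. Thus every class of colours in $Z$ is infinite.

Next, homotopic elements $z,z'\in Z(C_n)$ with $n\geq2$ are conjugate under $\Sigma_n$. If they were not, the subobject generated by $A$, $z$ and $z'$ would be obtained from $A$ by attaching two cells. A homotopy from $z$ to $z'$, together with the constant homotopies on $A$ and $z'$, would then extend to a fiberwise homotopy starting at the identity of $Z$. Its other end would be a self-equivalence under $A$ and over $X$ which identifies $z$ and $z'$. This contradicts minimality.

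Suppose now that $f\colon Z\to M$ is a trivial fibration over $X$, and choose $m\in M(C_n)$ with $G(m)\neq1$. The map $f$ is surjective on colours, and it is constant on classes of colours because $q$ is minimal. So each colour of $M$ has infinitely many preimages. We can therefore lift $\partial m$ to $n+1$ distinct colours, and then lift $m$ to a corolla $z$ with this boundary. No other conjugate of $z$ has the same boundary, so $[z]=\{z\}$. Since $[m]$ has more than one element, this contradicts Lemma \ref{lem:classes}.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:dendroidal})]
(a) Let $K\subseteq Y$ be the union of $M$ and the $0$-skeleton. If $r$ is fiberwise homotopic to a trivial fibration $r'$ relative to $K$, then $r'y\sim ry$ for each corolla $y$. By Lemma \ref{lem:classes} the class $[y]$ surjects onto $[ry]$, which has $|G(ry)|$ elements.

Conversely, assume the inequalities. For $n\geq 2$ we define a $\Sigma_n$-equivariant function $\rho\colon Y(C_n)\to M(C_n)$ which maps each class $[y]$ onto $[ry]$. On the classes which meet $M$ we take $\rho=r$; as before, $r$ is surjective on such a class. From each remaining $\Sigma_n$-orbit of classes, select one class $[y]$. Both $[y]$ and $[ry]$ are free $G(y)$-sets, and the second is finite, nonempty and no larger than the first. So there is a $G(y)$-equivariant surjection $[y]\to[ry]$. Since $G(y)$ is the stabilizer of $[y]$, it extends equivariantly to the whole orbit.

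Let $K'\subseteq Y$ be generated by $K$ and all corollas with at least two leaves. It is obtained from $K$ by attaching one cell $y$ for each orbit of such corollas outside $M$. Choosing a homotopy $ry\sim\rho y$ for each of these cells defines a fiberwise homotopy $J\otimes K'\to M$ relative to $K$. Extend it to a fiberwise homotopy $J\otimes Y\to M$ from $r$ to a map $r'$. Then $r'$ is a weak equivalence which agrees with $\rho$ on corollas with at least two leaves. It is a trivial fibration by Lemma \ref{lem:classes}.

(b) Since there are maps over $X$ in both directions between $Y$ and $M$, the fibration $p$ is $\Sigma$-free if and only if $q$ is. In that case all classes in $M$ are singletons, by Proposition \ref{prop:skeletal} and Lemma \ref{lem:corolla}. This property passes to any base change of $q$, and such a base change has a normal domain. So (i) implies (ii), again by Proposition \ref{prop:skeletal}. Proposition \ref{prop:quillen} shows that (ii) implies (iii). A fibration as in (iv) admits a weak equivalence to $M$ over $X$, so (iii) implies (iv). Finally, (iv) implies (i) by Lemma \ref{lem:thin}.
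\end{proof}

From now on, let $E_\infty\to *$ be a minimal trivial fibration with normal domain. It has a single colour. For any $Y$, the projection $E_\infty\times Y\to Y$ is a trivial fibration with normal domain.

\begin{corollary}\label{cor:base}
A dendroidal set $X$ is normal if and only if every fibration over $X$ with normal domain factors as a trivial fibration onto its minimal model, followed by that model.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:dendroidal}(b), the second condition says that all these fibrations are $\Sigma$-free. This holds if $X$ is normal, because $G(y)$ fixes $py$. If $X$ is not normal, then by Lemma \ref{lem:corolla} some $x\in X(C_n)$ is fixed by a permutation $\phi\neq1$. Lift $x$ to a corolla $y$ of $E_\infty\times X$. Then $y$ and $\phi^*y$ have the same boundary and the same image under the trivial fibration $E_\infty\times X\to X$. Hence $\phi\in G(y)$.
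\end{proof}

\subsection{Dendroidal sets which are not normal}
\begin{proof}[Proof (of Proposition \ref{prop:nonnormal})]
(a) The functor $E_\infty\times(-)$ preserves colimits, preserves and reflects weak equivalences, and sends monomorphisms to cofibrations between normal objects. It follows that weak equivalences are closed under filtered colimits, and that monomorphisms which are weak equivalences are closed under pushouts and transfinite composition. Moreover, a map with the right lifting property against all monomorphisms is a weak equivalence, and the weak equivalences form an accessible class. By Smith's theorem \cite[Theorem 1.7]{Bek}, there is a model structure with the operadic weak equivalences whose cofibrations are all the monomorphisms.

This model structure satisfies (F), all its objects are cofibrant, and its fibrations are operadic fibrations. Factor the given map as a trivial cofibration followed by a fibration in this structure, and retract the latter onto its minimal model.

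(b) Let $A$ be the dendroidal set with colours $0,1,2,\dots$ obtained by gluing copies of $\Omega[C_2]/\Sigma_2$ end to end. It has one binary corolla $b_n\colon(n,n)\to n+1$ for each $n\in\NN$, and this corolla is fixed by $\Sigma_2$. Factor $A\to *$ as a normal monomorphism $A\to Y$ followed by a trivial fibration. Then $Y$ is an $\infty$-operad whose only $\Sigma_2$-fixed binary corollas are the $b_n$.

Since the output of $b_n$ is the input of $b_{n+1}$, any endomorphism $w$ of $Y$ satisfies $w(b_n)=b_{n+d(w)}$ for some $d(w)\in\NN$ independent of $n$. The function $d$ takes composites to sums. The shift of $A$ extends to an endomorphism $s$ of $Y$, with $d(s)=1$.

Let $M$ be a retract of $Y$, with inclusion $i$ and retraction $r$. Then $M\to *$ is a trivial fibration, so $rsi\colon M\to M$ is a weak equivalence. If it had an inverse $w$, we would have $ir=(iwr)\,s\,(ir)$. Applying $d$ gives $d(ir)\geq 1+d(ir)$, which is absurd.

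(c) We use the Quillen equivalence $W_!\dashv hcN_d$ between dendroidal sets and simplicial operads \cite{CM13}. Weak equivalences of simplicial operads induce weak equivalences on spaces of operations, and on discrete operads $hcN_d$ is the ordinary nerve. Let $P$ be the singular complex of the little $2$-discs operad, and put $D=hcN_d(P)$.

We claim that every dendroidal set weakly equivalent to $D$ is normal. If one is not, then by Lemma \ref{lem:corolla} it receives a map from $B=\Omega[C_n]/H$, for some nontrivial subgroup $H\subseteq\Sigma_n$. Since $D$ is fibrant, we obtain a map $E_\infty\times B\to D$, and hence a map
$$Q=W_!(E_\infty\times B)\longrightarrow P.$$
Now $B$ is the nerve of the discrete operad $R$ generated by one $H$-invariant operation, whose colours are the $H$-orbits of edges of $C_n$. The derived counit $Q\to R$ is a weak equivalence and a bijection on colours. The operations of $Q$ lying over the generator therefore form a weakly contractible $H$-space, which maps equivariantly to $P(n)$. As $H$ acts freely on $P(n)$, passing to quotients gives a section of the homomorphism $\pi_1(P(n)/H)\to H$. But $\pi_1(P(n)/H)$ is a subgroup of the braid group, which is torsion-free. This proves the claim.

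In particular, $D$ is normal. Its binary corollas are the vertices of $P(2)$. An edge of $P(2)$ is a homotopy between two maps $W_!\Omega[C_2]\to P$ relative to the colours. By the Quillen adjunction, its endpoints are homotopic in $D$ relative to the boundary. Since $P(2)$ is connected, $D\to *$ is not $\Sigma$-free, and neither is its minimal model $M\to *$.

Let $Z$ be the $\infty$-operad which Lemma \ref{lem:thin} associates to $M$. If $Z\to M'$ were a trivial fibration onto a minimal $\infty$-operad, then $M'$ would be normal by the claim. Lemma \ref{lem:split} would give $M'\cong M$, contradicting the choice of $Z$.
\end{proof}

\section{Applications}\label{sec:applications}
We turn to model categories whose cofibrations are the monomorphisms, but which need not have any filtration by skeleta of the Eilenberg--Zilber kind.

\subsection{Presheaves and sheaves}
\begin{corollary}\label{cor:presheaves}
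Every fibration has a minimal fibration as a fiberwise strong deformation retract in each of the following model categories:
\begin{enumerate}
\item simplicial presheaves on a small category, with any left Bousfield localization of the injective model structure;
\item simplicial sheaves on a small site, with Joyal's model structure \cite{Jar};
\item presheaves of sets on a test category $C$, with the Grothendieck--Cisinski model structure \cite{Cis06}.
\end{enumerate}
\end{corollary}
\begin{proof}
In each case the cofibrations are the monomorphisms, so we only need the weak equivalences to be closed under filtered colimits. This holds for simplicial sets, and (1) follows from Corollary \ref{cor:inherit}. The local model structure on simplicial presheaves is a special case of (1). Since the map from a simplicial presheaf to its sheafification is a local weak equivalence, this gives (2). In (3), the weak equivalences are the maps sent to weak equivalences of simplicial sets by the colimit-preserving functor $X\mapsto N(C/X)$.
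\end{proof}

By Dugger's presentation theorem \cite{Dug2}, it follows that every combinatorial model category is Quillen equivalent to one in which all fibrations have minimal models.

\subsection{Sheaves on a space}
Over a topological space, the second half of the classical theory holds as well.

\begin{proposition}
In Joyal's model structure for simplicial sheaves on a topological space, minimal fibrations are stable under base change. The retraction of any fibration onto a minimal model is a trivial fibration.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:quillen}, it suffices to prove the first assertion. Let $q\colon M\to X$ be a fibration, and let $x,y\colon U\times\Delta[n]\to M$ be simplices over an open set $U$ with $qx=qy$. Let $W\subseteq U$ be the open set on which they agree. Write $x\approx y$ if $x$ and $y$ are fiberwise homotopic relative to
$$L=(U\times\partial\Delta[n])\cup(W\times\Delta[n]).$$
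We show that $q$ is minimal if and only if $x\approx y$ always implies $x=y$. The latter condition is stable under base change, because $W$ is unchanged when $x$ and $y$ are projected from a pullback of $q$ to $M$.

Suppose that $q$ is minimal and that $x\approx y$. Let $D_x,D_y\subseteq U$ be the open sets on which the germs of $x$ and $y$ are degenerate. Degenerate simplices with the same boundary are equal, so $D_x\cap D_y\subseteq W$.

Assume first that $D_x\subseteq W$. Let $K\subseteq M$ be the union of the $(n-1)$-skeleton and the image of $y$. At each point of $U\setminus W$, the germ of $x$ is nondegenerate and does not lie in $K$. Checking on stalks, we see that the union of $K$ and the image of $x$ is the pushout $K\amalg_L(U\times\Delta[n])$. The homotopy from $x$ to $y$ and the constant homotopy on $K$ therefore extend to a fiberwise homotopy from the identity of $M$ to a map $w$ with $wx=y=wy$. By minimality $w$ is invertible, so $x=y$.

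In general, apply this case to the restrictions of $y$ and $x$ to $D_x$, with their roles exchanged. It shows that $D_x\subseteq W$, and so again $x=y$.

Conversely, suppose that $\approx$ is equality. Let $M'\subseteq M$ be a minimal model, with retraction $r$, and assume inductively that $M'_k=M_k$ for $k<n$. An $n$-simplex $x$ agrees with $rx$ exactly where it lies in $M'$, so the strong deformation retraction shows that $x\approx rx$. Thus $x=rx$ lies in $M'$. We conclude that $M'=M$.
\end{proof}

\appendix
\section{Further examples}
We first check that Theorem \ref{thm:main} covers the Eilenberg--Zilber categories of \cite{Cis14} and \cite[Appendix]{MN}. In the generalised case we assume that representable presheaves are normal. There is no finiteness assumption.

\begin{example}
Let $\cM$ be a model structure on presheaves over such a category $R$, whose cofibrations are the normal monomorphisms. Normal presheaves are closed under filtered colimits. Indeed, a nondegenerate element of the colimit which is fixed by an automorphism comes from an element at some stage with the same two properties.

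A cosimplicial resolution of the Yoneda embedding determines a left Quillen functor $F$ from the projective model structure on simplicial presheaves over $R$ to $\cM$ \cite[Proposition 2.3]{Dug1}. Its augmentation gives a natural map $F\to\pi_0$. Regarding a presheaf $X$ as a discrete simplicial presheaf, with functorial cofibrant replacement $QX$, we obtain a natural map $\epsilon_X\colon FQX\to X$. It is a weak equivalence for representable $X$.

A normal presheaf is built from representables by sums, pushouts along boundary inclusions, and a sequential union. These are homotopy colimits both in $\cM$ and in simplicial presheaves, and $FQ$ preserves homotopy colimits. By induction on the degree, $\epsilon_X$ is a weak equivalence for every normal $X$. Filtered colimits of simplicial presheaves are homotopy colimits, so the same now holds for filtered colimits of normal presheaves in $\cM$. Hence $\cM$ satisfies (F).
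\end{example}

The next example shows that some hypothesis is needed in Theorem \ref{thm:main}(a), even for presheaf categories in which the cofibrations are the monomorphisms.

\begin{example}
Let $G$ be a discrete group. Consider simplicial $G$-sets, with the model structure whose weak equivalences and fibrations are detected on the fixed points of all subgroups. Then all fibrations have minimal models if and only if every subgroup of $G$ is finitely generated.

If the subgroups are finitely generated, then the orbits $G/H$ are finitely presentable and Corollary \ref{cor:inherit} applies. Otherwise, choose a strictly increasing sequence of subgroups $H_0\subset H_1\subset\cdots$. Let $S=\coprod_n G/H_n$, and let $Y$ be the nerve of the groupoid with object set $S$ and a unique arrow between any two objects. Each $Y^H$ is an empty or contractible Kan complex. So $Y$ is fibrant and all its endomorphisms are weak equivalences. The projections $G/H_n\to G/H_{n+1}$ induce an endomorphism $s$ of $Y$ which is not injective on any orbit of vertices. A retract $M$ of $Y$ contains such an orbit, so its self-equivalence $rsi$ is not injective.
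\end{example}

Finally, minimal models in $\cM$ alone do not force condition (F).

\begin{example}\label{ex:converse}
Let $G$ be a vector space of countably infinite dimension over $\mathbb{F}_2$. Give the category of $G$-sets the model structure in which all maps are weak equivalences and the cofibrations are generated by the maps $\emptyset\to G/H$, for proper subgroups $H$. The cofibrant objects are the $G$-sets without fixed points. The point is the colimit of a sequence of cofibrant orbits, so (F) fails.

Given a $G$-set $X$, put
$$M=\big(X\setminus X^G\big)\ \amalg\ \Big(X^G\times\coprod_{[G:H]=2}G/H\Big).$$
This is cofibrant. The evident map $M\to X$ is a fibration, because every proper subgroup lies in one of index two. It is minimal, because there are no maps between the orbits $G/H$ for distinct subgroups of index two. If $Y\to X$ is any fibration with cofibrant domain, lifting gives maps $M\to Y\to M$ over $X$, whose composite must be invertible. So every such fibration has a minimal model.
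\end{example}

\end{document}
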